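\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\title{The Independence Required by Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Randomized quicksort makes $\Oh(n\log n)$ comparisons in expectation when its random numbers are fully independent. We determine how much independence this guarantee needs, in three versions of the algorithm.
\begin{itemize}
\item \emph{Precomputed pivots.} For two versions that fix the order of the pivots in advance, Knudsen and St\"ockel, ESA'15 proved that $4$-independence is enough. We show that $3$-independence is enough. This is optimal, since $2$-independence can lead to $\Omega(n\log^2 n)$ comparisons, which matches their upper bound.
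\item \emph{Treaps.} With $3$-independent priorities, every key has expected depth $\Oh(\log n)$ and an update makes $\Oh(1)$ expected rotations.
\item \emph{Textbook quicksort.} Knudsen and St\"ockel left open the recursive version, in which each call draws its own pivot. When each nonempty call reads the next number of a $k$-independent sequence and partitioning is stable, we show that the worst-case expected cost is $n^{1+\Theta(1/k)}\log n$. Thus $\Theta(\log n)$-independence is necessary and sufficient.
\end{itemize}
\end{abstract}

\section{Introduction}

A sequence of uniform random variables is \emph{$k$-independent} if any $k$ of them are mutually independent. For small $k$ such a sequence can be generated from a short seed, so it is natural to ask for the least $k$ with which a randomized algorithm keeps its guarantee. We answer this question for quicksort. The answer depends strongly on how the algorithm turns random numbers into pivots.

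{\bf Precomputed pivots.} Karloff and Raghavan~\cite{KR} introduced a version of quicksort in which the random sequence lists the pivots, and proved that it takes $\Oh(n\log n)$ expected time under $5$-independence. Knudsen and St\"ockel~\cite{KS} lowered the requirement to $4$, both for this version and for the one in which keys become pivots in the order of their hash values. For $k=2$ and $k=3$ they proved the bound $\Oh(n\log^2 n)$. We show that the true cost is $\Theta(n\log^2 n)$ for $k=2$ and $\Theta(n\log n)$ for $k=3$.

It may be surprising that a third degree of independence helps. The analysis in~\cite{KS} bounds the probability that a set of keys receives no early pivot by an even central moment, and three degrees of independence give no more even moments than two. We use the third degree in a different way. Plot each pivot by its rank and by the time at which it is chosen. The pivots that meet a given key from one side form a monotone chain. A long chain in a small box contains many triples of nearby points, and $3$-independence limits the number of such triples.

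{\bf Treaps.} A treap is the recursion tree of quicksort with pivots ordered by priority. Our argument gives the usual bounds on both depth and rotations under $3$-independence.

{\bf Textbook quicksort.} In the usual recursive algorithm, the effect of a random number depends on all the numbers read before it. We show that no constant independence suffices here, and that the threshold is $\Theta(\log n)$. For the lower bound we let the first levels of the recursion run honestly. After that, the positions at which the algorithm reads the sequence are so unpredictable that bad pivots can be planted there without being noticed by any $k$ coordinates.

\section{Relation to previous work}

The closest work is that of Knudsen and St\"ockel~\cite{KS}. We use their two settings and their dyadic decomposition by distance and time. What we add to their upper bound is the use of monotonicity. The fact that a monotone chain meets few cells of a grid is familiar from the study of longest increasing subsequences. The introduction of~\cite{KS} states that $k=2$ and $k=3$ can lead to time $\Omega(n\log^2 n)$, but the paper contains no proof of this, and its table of results lists only $\Omega(n\log n)$. We prove the statement for $k=2$ and disprove it for $k=3$.

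The classical analysis of quicksort~\cite{MR} sums the probabilities that a given key has the smallest hash value in an interval. Such min-wise probabilities are well understood under limited independence; see~\cite{Indyk,PT} and, for a recent extension, \cite{CHLW}. For a set of size $n$ they can be $\Theta((\log n)/n)$ even for $k=4$~\cite{KS}, so this route loses a logarithmic factor. For treaps, Seidel and Aragon~\cite{SA} showed that $8$-independent priorities suffice, and the expected depth bound for $k=4$ is from~\cite{KS}.

Our lower bound for $k=2$ uses a random linear function. The estimate behind it is a continuous form of a theorem of Broder, Charikar, Frieze and Mitzenmacher~\cite{BCFM} on the min-wise bias of linear permutations; see also~\cite{PT}. Devroye and Goudjil~\cite{DG} analyzed search trees built from the same sequences using continued fractions. We include a short direct proof that covers both settings.

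Karloff and Raghavan~\cite{KR} showed that certain linear congruential generators can make a recursive implementation slow. We know of no earlier bounds for the recursive algorithm in terms of $k$, and its analysis is posed as an open problem in~\cite{KS}. To pass from a planted distribution to an exactly $k$-independent one, we follow the argument by duality and hypercontractivity of O'Donnell and Zhao~\cite{OZ}. Bounding the low-degree part of a planted density through two copies of the planted object is a standard technique; see~\cite{KWB}.

\section{Our results}

The input consists of $n$ distinct keys, and the \emph{cost} is the number of comparisons between keys. The first two settings below are those of~\cite{KS}. In them a \emph{segment} is a maximal set of keys of consecutive ranks that have not yet been pivots, and a new pivot is compared with the other keys of its segment.

\medskip\noindent{\bf Setting 1.} The variables $Y_0,\ldots,Y_{n-1}$ are $k$-independent and uniform on the input positions. In step $t$ the key at input position $Y_t$ becomes a pivot, unless it has been one before. A final cleanup applies insertion sort to each remaining segment.

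\medskip\noindent{\bf Setting 2.} The keys have $k$-independent priorities, uniform on $[0,1)$, and become pivots in order of increasing priority.

\medskip\noindent{\bf Setting 3.} The variables $U_0,\ldots,U_{n-1}$ are $k$-independent and uniform on $[0,1)$. A call on a list of $m\ge1$ keys reads the next unread number $U$ and takes as pivot the key at position $\floor{mU}$, counting from $0$. It forms the lists of smaller and larger keys, keeping their order, and sorts them recursively, the smaller keys first. This is the algorithm of~\cite{MR} driven by a pseudorandom generator.

\medskip
Our main theorem lowers the independence needed in the first two settings from $4$ to $3$.

\begin{theorem}\label{thm:three}
In Settings 1 and 2 with $k\ge3$, every key is compared with $\Oh(\log n)$ pivots other than itself in expectation, and the expected cost is $\Oh(n\log n)$.
\end{theorem}

It cannot be lowered further.

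\begin{theorem}\label{thm:two}
In each of Settings 1 and 2, for every large $n$ there is a $2$-independent sequence for which the expected cost on the sorted input is $\Omega(n\log^2 n)$.
\end{theorem}

Table~\ref{tab:results} shows that the cost in these settings is now known up to a constant factor for all $k\ge2$.

\begin{table}
\centering
\begin{tabular}{l|c@{\quad}c@{\quad}c}
\hline\hline
 & $k=2$ & $k=3$ & $k\ge4$\\
\hline
\textsc{Upper bound} & $\Oh(n\log^2 n)$ & $\Oh(n\log n)^*$ & $\Oh(n\log n)$\\
\textsc{Lower bound} & $\Omega(n\log^2 n)^*$ & $\Omega(n\log n)$ & $\Omega(n\log n)$\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{Worst-case expected cost in Settings 1 and 2. Starred entries are proved here, and the other upper bounds are from~\cite{KS}.}
\label{tab:results}
\end{table}

For Setting 3, let $T(n,k)$ be the supremum of the expected cost over all inputs and all $k$-independent sequences.

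\begin{theorem}\label{thm:textbook}
There are absolute constants $c,C>0$ such that for all $n\ge2$ and $1\le k\le n$,
\[
c\,n^{1+1/(4000k)}\log n\ \le\ T(n,k)\ \le\ C\,n^{1+10/k}\log n .
\]
In particular, $T(n,k)=\Oh(n\log n)$ if and only if $k=\Omega(\log n)$. The lower bound holds for the sorted input.
\end{theorem}

We have not optimized the two constants in the exponent, and the exact exponent for fixed $k$ remains open. The theorem concerns Setting 3 as defined above. We make no claim about implementations that reorder keys while partitioning or that read no number on very short lists.

\section{Preliminaries}

We write $[n]=\{0,\ldots,n-1\}$, $[E]$ for the indicator of an event $E$, and $\{x\}$ for the fractional part of $x$. The base of $\log$ is $2$. Keys are identified with their ranks in $[n]$. Since relabeling preserves $k$-independence, we may assume that $Y_t$ is a rank in Setting 1, and we write $Z_i$ for the priority of key $i$ in Setting 2.

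\begin{fact}\label{fact:moments}
Let $N$ be a sum of indicator variables, any $k\ge2$ of which are independent, and let $\mu=\E N>0$. Then $\Pr(N=0)\le1/\mu$, and $\E\binom Nj\le\mu^j/j!$ for $j\le k$.
\end{fact}
The first bound is Chebyshev's inequality. The second follows by expanding $\binom Nj$ as a sum over $j$-sets of indicators. We also use the following consequence of hypercontractivity.

\begin{fact}[{\cite[Theorem 9.22]{OD}}]\label{fact:hyper}
If $f$ is a real polynomial of degree at most $d$ in independent uniform bits, then $\|f\|_2\le e^d\|f\|_1$.
\end{fact}

\section{Quicksort with precomputed pivots}

\subsection{Upper bound}

We treat Settings 1 and 2 together by representing the randomness as $n$ points in the strip $[0,n)\times[0,1)$. Let $\xi_t,\xi'_t$ be fully independent uniform numbers in $[0,1)$, used only in the analysis. For $t\in[n]$ put
\[
p_t=\Bigl(Y_t+\xi_t,\ \frac{t+\xi'_t}{n}\Bigr)\ \text{ in Setting 1},
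\qquad
p_t=(t+\xi_t,\ Z_t)\ \text{ in Setting 2}.
\]
In both cases any $k$ of the points are independent, and the expected number of points in a rectangle inside the strip equals its area. For $k\ge2$, almost surely no two points share a coordinate. The \emph{column} of key $j$ is $[j,j+1)\times[0,1)$. Keys become pivots in the order of the lowest points in their columns.

For $i\in[n]$, call a point $(x,y)$ with $x\ge i$ \emph{$i$-minimal} if no other point lies in $[i,x]\times[0,y]$. The $i$-minimal points form a chain in which $y$ decreases as $x$ increases. For $w,a\in\{1,2,4,\ldots\}$, let $R_i(w,a)$ be the number of $i$-minimal points in the box
\[
[i+w,\,i+2w)\times[a/w,\,2a/w),
\]
which has area $a$.

\begin{lemma}\label{lem:chain}
If $k\ge2$ then $\E R_i(w,a)\le3$. If $k\ge3$ then $\E R_i(w,a)\le9a^{-1/5}$.
\end{lemma}

The second bound is summable over $a$, and this is what saves a logarithmic factor. We derive the theorem first and then prove the lemma.

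\begin{proof}[of Theorem~\ref{thm:three}]
Fix a key $i$. Suppose that $j>i$ is compared with $i$ when $j$ becomes a pivot. Then none of $i,\ldots,j-1$ has been a pivot yet. Hence the lowest point in the column of $j$ is $i$-minimal, and its first coordinate lies in $[i+w,i+2w)$ for some power of two $w<n$.

For a fixed $w$, the expected number of points in this range below height $1/w$ is at most $1$. By Lemma~\ref{lem:chain}, the expected number of $i$-minimal points in the range is therefore at most
\[
1+\sum_{a\in\{1,2,4,\ldots\}}9a^{-1/5}=\Oh(1).
\]
Summing over $w$ gives $\Oh(\log n)$. Pivots $j<i$ are handled by reflecting the strip. Summing over $i$ bounds all comparisons made with pivots.

In the cleanup of Setting 1, keys $i<j$ are compared at most once, and only if the columns of $i,\ldots,j$ are all empty. By Fact~\ref{fact:moments} this has probability at most $1/(j-i+1)$. So the cleanup also has expected cost $\Oh(n\log n)$.
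\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:chain}]
We may assume that the box meets the strip. Then the rectangle $[i,i+w)\times[0,a/w)$ lies inside the strip and has area $a$. Let $E$ be the event that it contains no point. By Fact~\ref{fact:moments}, $\Pr(E)\le1/a$. If $E$ fails then $R_i(w,a)=0$.

Divide the box into an $r\times r$ grid of equal cells, and let $N_c$ be the number of points in cell $c$, so that $\E N_c\le a/r^2$. A decreasing chain meets at most $2r-1$ cells, because each change of cell moves right or down. For $j\in\{2,3\}$, every integer $N\ge0$ satisfies $N\le j-1+\binom Nj$. Applying this to the cells met by the chain gives
\[
R_i(w,a)\le(j-1)(2r-1)\,[E]+\sum_c\binom{N_c}{j}.
\]
For $j\le k$, Fact~\ref{fact:moments} now yields
\[
\E R_i(w,a)\le\frac{2(j-1)r}{a}+\frac{a^j}{j!\,r^{2j-2}} .
\]
With $j=2$ and $r=a$ this is $5/2$. With $j=3$ and $r=\ceil{a^{4/5}}\le2a^{4/5}$ it is at most $(8+\frac16)a^{-1/5}$.
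\qed
\end{proof}

\subsection{Lower bound}

Let $\alpha,\beta$ be independent and uniform on $[0,1)$, and put $X_t=\{\alpha t+\beta\}$. Each $X_t$ is uniform and independent of $\alpha$, and $\{s\alpha\}$ is uniform for every integer $s\ne0$. So the sequence $(X_t)$ is $2$-independent. Define
\[
g_d=\min_{1\le s\le d}\{s\alpha\}.
\]

\begin{lemma}[cf.~\cite{BCFM}]\label{lem:gap}
$\E g_d=\Omega(\log(d+1)/d)$.
\end{lemma}
\begin{proof}
For each reduced fraction $u/v$ with $1\le u\le v\le d$, consider the interval $[\frac uv-\frac1{2vd},\frac uv)$. These intervals are disjoint, since any other such fraction is at distance at least $1/(vd)$ from $u/v$. Suppose that $\alpha$ lies in the interval of $u/v$ and that $1\le s\le d$. Then $s\alpha$ is a multiple of $1/v$ minus a number in $(0,\frac1{2v}]$, so $\{s\alpha\}\ge\frac1{2v}$. With $\varphi$ denoting Euler's function,
\[
\E g_d\ge\sum_{v\le d}\frac{\varphi(v)}{4v^2d}.
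\]
The lemma follows from the classical estimate $\sum_{v\le d}\varphi(v)/v^2=\frac6{\pi^2}\ln d+\Oh(1)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:two}]
In Setting 2 take $Z_i=X_i$, and let $1\le d\le j<n$. If $X_j<g_d$, then $X_{j-s}=X_j-\{s\alpha\}+1>X_j$ for all $1\le s\le d$, so $j$ is compared with $j-d$. This has probability $\E g_d$. The expected cost is therefore at least $\sum_{d=1}^{n-1}(n-d)\,\E g_d=\Omega(n\log^2 n)$.

In Setting 1 take $Y_t=\floor{nX_t}$. Fix $t\ge1$ and put $\ell=\min(g_t,X_t)$. Since $X_t$ is uniform and independent of $g_t$, we have $\E\ell=\E(g_t-g_t^2/2)\ge\E g_t/2$. None of $X_0,\ldots,X_{t-1}$ lies in $(X_t-\ell,X_t)$. So at least $n\ell-2$ keys immediately below $Y_t$ have not been pivots before step $t$. They are all compared with $Y_t$, unless $Y_t$ repeats an earlier value, which has probability at most $t/n$. Thus step $t$ has expected cost at least $\frac n2\E g_t-2-t$. Summing over $t\le\sqrt n$ gives $\Omega(n\log^2 n)-\Oh(n)$.
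\qed
\end{proof}

\subsection{Randomized treaps}

The treap on $[n]$ with priorities $Z_0,\ldots,Z_{n-1}$, smallest at the root, is the recursion tree of Setting 2. The number of rotations needed to insert or delete a key is the length of the left spine of its right subtree plus that of the right spine of its left subtree, both measured in the treap containing the key~\cite{SA}.

\begin{corollary}
If the priorities are $3$-independent, then every key has expected depth $\Oh(\log n)$, and inserting or deleting it takes $\Oh(1)$ expected rotations.
\end{corollary}
\begin{proof}
The depth bound is Theorem~\ref{thm:three}. For the rotations, by symmetry it suffices to consider the left spine of the right subtree of a key $i<n-1$. A key $j$ on this spine satisfies $Z_i<Z_j=\min(Z_{i+1},\ldots,Z_j)$. So $p_j$ is $(i+1)$-minimal and higher than $p_i$. We count such points, other than $p_{i+1}$, box by box.

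By pairwise independence, the box $[i+1+w,i+1+2w)\times[0,1/w)$ contributes at most $1/w$ in expectation. The box with parameters $w,a$ contributes at most $R_{i+1}(w,a)\,[Z_i<2a/w]$. Conditioned on $Z_i$, the points $p_{i+1},\ldots,p_{n-1}$ are still uniform in their columns and pairwise independent, so the first bound of Lemma~\ref{lem:chain} holds conditionally. Using both bounds, the expected contribution is at most
\[
\min\bigl(9a^{-1/5},\,6a/w\bigr)\le9\,(a^{-1/5})^{9/10}(a/w)^{1/10}=9\,a^{-2/25}w^{-1/10}.
\]
The sum over all powers of two $w$ and $a$ converges.
\qed
\end{proof}

\section{Textbook quicksort}

We now turn to Setting 3. The \emph{time} of a call is the index of the number that it reads. A call of size $m$ and its descendants read exactly $m$ numbers. Hence, if a call has time $t$ and size $m$, and $r$ of its keys are smaller than the pivot, then its left and right children have time and size
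\begin{equation}\label{eq:children}
(t+1,\ r)\qquad\text{and}\qquad(t+1+r,\ m-1-r),
\end{equation}
respectively. A child of size $0$ is omitted.

\subsection{Upper bound}

By~\eqref{eq:children}, following one path of the recursion requires only the numbers read on that path. So $k$ consecutive steps from any fixed starting call behave as under full independence.

\begin{proof}[of the upper bound in Theorem~\ref{thm:textbook}]
We may assume $k\le\ceil{\log n}$, since $T(n,k)$ is nonincreasing in $k$ and $n^{10/\ceil{\log n}}=\Oh(1)$. Put $\varepsilon=n^{-10/k}/8$. A call of size $m$ is \emph{unbalanced} if it has a child of size at least $(1-\varepsilon)m$. For a uniform pivot this has probability at most $2\varepsilon$.

Fix an interval $I$ of ranks, a key $i\in I$, and a time $t\le n-\abs I$. Start a call at time $t$ on the keys of $I$ in input order. Follow the calls containing $i$ for $k$ steps, or until $i$ becomes the pivot. Each possible outcome of this experiment is an event involving at most $k$ fixed variables, so it has the same probability as under full independence. The probability that at least $k/2$ of the calls are unbalanced is thus at most $2^k(2\varepsilon)^{k/2}=n^{-5}$.

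There are at most $n^4$ triples $(I,i,t)$, and every call of the actual run is one of these starting calls. So with probability at least $1-1/n$, any $k$ consecutive steps along a path multiply the size by at most $(1-\varepsilon)^{k/2}$. The recursion then has depth at most $k+2\varepsilon^{-1}\ln n=\Oh(n^{10/k}\log n)$, and each level costs at most $n$. In the remaining case the cost is at most $n^2$.
\qed
\end{proof}

\subsection{Lower bound}

We first describe a distribution that has high cost but is not $k$-independent. We then show that its low-degree Fourier weight is small, which lets us replace it by a $k$-independent distribution with at least half the cost.

If $k>(\log n)/20000$ then $n^{1/(4000k)}\le32$, and a fully independent sequence already gives the lower bound. So assume $k\le(\log n)/20000$, and in particular $n\ge2^{20000}$. Let $q$ be the largest power of $4$ with $q^k\le n^{1/1000}$, so that $q\ge2^{20}$. Put
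\[
L=\sqrt q,\qquad B=L+2,\qquad D=24k,\qquad H=25k,\qquad M=n^{9/10}.
\]
The input is sorted, so $r=\floor{mU_t}$ in~\eqref{eq:children}. Write
\[
U_t=\frac{s_t+V_t}{q},\qquad s_t\in[q],\quad V_t\in[0,1).
\]
We call $s_t$ the \emph{selector} at time $t$. The vector $V=(V_t)$ will be fully random, and the distribution of the selectors will depend on $V$.

{\bf Blocks.} We view the calls as sitting at vertices of the infinite binary tree, and divide the upper part of this tree into \emph{blocks} of generations $0,\ldots,H-1$. The root is the \emph{top} of the block of generation $0$. A block of generation $g<D$ consists only of its top. A block of generation $g\ge D$ consists of its top and its \emph{tail}, the $L$ vertices reached from the top by $1,\ldots,L$ right turns. For $g<H-1$, each vertex outside a block of generation $g$ whose parent is in that block is the top of a block of generation $g+1$. The blocks form a tree in which each block has at most $B$ children.

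{\bf The planted distribution.} Fix $V$. A call is \emph{forced} if it sits on a tail and has size at least $M$. Whether the call at time $t$ is forced is determined by $s_0,\ldots,s_{t-1}$. Generate the selectors in order, taking $s_t=0$ if the call at time $t$ is forced and $s_t$ uniform otherwise. Let $\psi_V$ be the density of this distribution with respect to the uniform distribution on $[q]^n$.

{\bf Addresses.} The \emph{address} of a call is the sequence of pairs (selector read, direction taken) on the path from the root to the call. Given $V$, any sequence $w$ of such pairs determines a time $t(w)$ and a size $m(w)$ by~\eqref{eq:children}, as long as the sizes stay positive. We call $w$ \emph{admissible} if it leads to a vertex of a block and all the selectors that it lists at tail vertices are $0$. Every left turn leaves a block, so an admissible address has fewer than $H$ left turns. The tops of generation $g$ have at most $(qB)^g$ admissible addresses in total, and each gives rise to at most $1+qL\le qB$ within its block. So the number of admissible addresses, and hence also the number of vertices in blocks, is at most
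\begin{equation}\label{eq:count}
\sum_{g=1}^{H}(qB)^g\le q^{2H}\le n^{1/20}.
\end{equation}

An address is \emph{large} if it is admissible and $m(w)\ge M$. Prefixes of large addresses are large. A \emph{head} is a large address that is empty or ends with a right turn. For selectors in the support of $\psi_V$, the address of every forced call is a head. We say that $V$ is \emph{separating} if the times of any two distinct heads differ by at least $H$.

{\bf Fourier weights.} Identify $[q]$ with $\{0,1\}^{\log q}$ and expand functions on $[q]^n$ in the parity characters. The \emph{degree} of a character is the number of selectors on which it depends. Let $W_j(\psi)$ be the sum of the squared Fourier coefficients of $\psi$ of degree $j$, and let $W(\psi)=\sum_{j=1}^kW_j(\psi)$. A density $\psi$ is $k$-independent exactly when $W(\psi)=0$.

\medskip
The proof rests on four lemmas.

\begin{lemma}\label{lem:cost}
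For every $V$, the expected cost under $\psi_V$ is at least $kLn/16$.
\end{lemma}

\begin{lemma}\label{lem:separating}
A uniformly random $V$ is separating with probability at least $1/2$.
\end{lemma}

\begin{lemma}\label{lem:weight}
If $V$ is separating, then $W(\psi_V)\le q^{-4k}$.
\end{lemma}

\begin{lemma}[after~\cite{OZ}]\label{lem:transfer}
Let $\psi$ be a density on $[q]^n$ with $W(\psi)\le q^{-4k}$, and let $F\ge0$ be a function on $[q]^n$. Then some $k$-independent distribution $\nu$ on $[q]^n$ satisfies $\E_\nu F\ge\frac12\E_\psi F$.
\end{lemma}

\begin{proof}[of the lower bound in Theorem~\ref{thm:textbook}]
Choose $V$ uniformly. Given $V$, the cost is a function $F_V$ of the selectors. Draw the selectors from a $k$-independent distribution that maximizes the expectation of $F_V$. Only finitely many functions $F_V$ occur, so this choice can be made measurably. For every $V$, any $k$ selectors are uniform and independent. Hence $U_0,\ldots,U_{n-1}$ is $k$-independent.

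By the four lemmas, the expected cost is at least $\frac12\cdot\frac12\cdot kLn/16$. The choice of $q$ gives $L\ge\frac12n^{1/(2000k)}$, and the inequality $e^x\ge x$ gives $k\,n^{1/(4000k)}\ge(\ln n)/4000$. So the expected cost is $\Omega(n^{1+1/(4000k)}\log n)$.
\qed
\end{proof}

It remains to prove the lemmas.

\begin{proof}[of Lemma~\ref{lem:cost}]
Fix a generation $g$ with $D\le g<H$. Every key is either a pivot in a block of an earlier generation or belongs to a call at a top of generation $g$. By~\eqref{eq:count}, those calls at tops of generation $g$ that have size at least $4M$ contain at least $n-n^{1/20}(1+4M)\ge n/2$ keys.

Consider such a call, of size $m$. It is not forced, so given the past, its selector is below $q/2$ with probability $1/2$. In that case its right child has size at least $(m-1)/2$. A forced call of size $m'$ has a right child of size at least $m'-1-m'/q\ge(1-2/q)m'$, and $(1-2/q)^L\ge0.99$. By induction along the tail, all $L$ calls on the tail have size at least $m/3>M$ and are forced. Each makes at least $m/4$ comparisons.

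The tails of generation $g$ therefore have expected cost at least $\frac12\cdot\frac L4\cdot\frac n2$. There are $H-D=k$ such generations.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:separating}]
For a large address $p$ and $\sigma\in[q]$, define the \emph{cut}
\[
x(p,\sigma)=m(p)\,\frac{\sigma+V_{t(p)}}{q}.
\]
If selector $\sigma$ is read at $p$, then the left child has size $\floor{x(p,\sigma)}$ and the right child has time $t(p)+1+\floor{x(p,\sigma)}$. For admissible $p,p'$ and $\sigma,\sigma'\in[q]$, consider the following bad events. Each includes the condition that the addresses involved are large.
\begin{enumerate}
\item[(a)] $V_{t(p)}<n^{-1/10}$.
\item[(b)] $t(p')<t(p)$ and $\abs{t(p)+x(p,\sigma)-t(p')-x(p',\sigma')}\le H+1$.
\item[(c)] $t(p')=t(p)$, $\sigma\ne\sigma'$ and $\abs{x(p,\sigma)-x(p',\sigma')}\le\sqrt n$.
\end{enumerate}
The values $V_0,\ldots,V_{t-1}$ determine which large addresses have time at most $t$, along with their times and sizes. They also determine all cuts at times below $t$. So we may condition on $t(p)=t$ and on these values, and $V_t$ remains uniform.

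Event (a) then has probability at most $n^{-1/10}$. Event (b) has probability at most $2(H+1)q/M$, because $x(p,\sigma)$ has slope at least $M/q$ in $V_t$. For (c), write $m=m(p)$ and $m'=m(p')$, so that
\[
q\bigl(x(p,\sigma)-x(p',\sigma')\bigr)=m(\sigma-\sigma')+(m-m')(\sigma'+V_t).
\]
If $\abs{m-m'}\le M/(2q)$, this has absolute value at least $M/2>q\sqrt n$, and (c) is impossible. Otherwise its slope in $V_t$ exceeds $M/(2q)$ in absolute value, and (c) has probability at most $4q^2\sqrt n/M$. By~\eqref{eq:count}, the probability that any bad event occurs is at most
\[
n^{-1/20}+n^{1/10}q^2\,\frac{2(H+1)q+4q^2\sqrt n}{M}<\frac12 .
\]

Suppose that no bad event occurs. Since (a) fails, every cut is at least $Mn^{-1/10}/q\ge n^{3/4}$. In particular, every nonempty head has time at least $H$, while the empty head has time $0$. We prove that distinct heads $w,w'$ satisfy $\abs{t(w)-t(w')}\ge H$ by induction on the sum of their lengths. We may assume that both are nonempty. Let $p,p'$ be obtained from them by deleting the last pair. If $t(p)\ne t(p')$, the claim holds because (b) fails.

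Now let $t(p)=t(p')$, and let $h,h'$ be the longest prefixes of $p,p'$ that are heads. Then $p$ extends $h$ by $j<H$ left turns, and $p'$ extends $h'$ by $j'<H$ left turns. So $t(h)+j=t(h')+j'$ and $\abs{t(h)-t(h')}<H$. By induction $h=h'$, and hence $j=j'$.

Thus $w$ and $w'$ differ only in the selectors read at the times $t(h)+l$ for $0\le l\le j$. Let $x_l$ and $x'_l$ be their cuts at these times, and let $i$ be the last index at which the selectors differ. Since (c) fails, $\abs{x_i-x'_i}>\sqrt n$. For $l>i$ we have $x_l=u_l\floor{x_{l-1}}$ and $x'_l=u_l\floor{x'_{l-1}}$ with the same factor $u_l\in[0,1)$. Put $\Pi=u_{i+1}\cdots u_j$, an empty product being $1$. There are at most $H$ roundings, so
\[
x_i\Pi-H\le\floor{x_j}\le x_j\le x_i\Pi,
\]
and likewise for $x'_j$. In particular $\Pi\ge x_j/x_i\ge n^{-1/4}$. We conclude that
\[
\abs{t(w)-t(w')}=\abs{\floor{x_j}-\floor{x'_j}}\ge\sqrt n\,\Pi-H\ge n^{1/4}-H\ge H .
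\]
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:weight}]
Write $\psi=\psi_V$ and $\theta=1/(qL)$. Let the pairs $(s_t,s'_t)$, $t\in[n]$, be independent with law
\[
\mu(\sigma,\sigma')=\frac{\theta\,[\sigma=\sigma']}{q}+\frac{1-\theta}{q^2}.
\]
That is, $s_t$ is uniform, and $s'_t$ is a copy of $s_t$ with probability $\theta$ and a fresh uniform value otherwise. For characters $\chi,\chi'$ we have $\E(\chi(s)\chi'(s'))=\theta^{\deg\chi}[\chi=\chi']$. Therefore
\begin{equation}\label{eq:noise}
\E\bigl(\psi(s)\psi(s')\bigr)=1+\sum_{j\ge1}\theta^jW_j(\psi)\ge1+\theta^kW(\psi).
\end{equation}

We interpret the left side in terms of two coupled runs of the algorithm. We have $\psi(s)=\prod_t\gamma_t(s_t)$, where $\gamma_t(\sigma)=q\,[\sigma=0]$ if the call at time $t$ is forced and $\gamma_t(\sigma)=1$ otherwise. The choice of $\gamma_t$ depends only on $s_0,\ldots,s_{t-1}$. Define $\gamma'_t$ from $s'$ in the same way. Given the selectors of both runs before time $t$, consider the weights
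\[
\mu(\sigma,\sigma')\,\gamma_t(\sigma)\,\gamma'_t(\sigma'),\qquad\sigma,\sigma'\in[q].
\]
If at most one of the two calls is forced, these weights sum to $1$, because $\mu$ has uniform marginals. If both are forced, they sum to $\lambda=1+\theta(q-1)$. Generate two runs by drawing $(s_t,s'_t)$ in proportion to these weights for $t=0,1,\ldots$, and let $\widetilde\E$ denote expectation in this process. If $J$ is the number of times at which both calls are forced, then
\begin{equation}\label{eq:coupled}
\E\bigl(\psi(s)\psi(s')\bigr)=\widetilde\E\,\lambda^J .
\end{equation}
In the coupled process a forced call always reads $0$, so both runs lie in the support of $\psi$. When neither call is forced, the two selectors agree with conditional probability at most $\theta+1/q\le2/q$.

Call a block \emph{matched} if both runs have a call at its top, and these two calls have the same address and read the same selector. The parent of a matched block is matched. Let $K$ be the number of matched blocks. Suppose that both calls at some time are forced. Their addresses are heads with the same time, so they are equal because $V$ is separating. The two calls thus sit at the same vertex, on the tail of a matched block of generation at least $D$. It follows that $J\le LK$, and that $J=0$ unless $K>D$.

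Fix a subtree of $z$ blocks containing the root block. If all these blocks are matched, then the two runs reach their tops simultaneously, in preorder, and read equal selectors at each. Calls at tops are never forced. Conditioning successively, we see that this has probability at most $(2/q)^z$. The number of such subtrees is at most $\binom{Bz}{z-1}\le(eB)^z$. Finally, $\lambda^L\le e^{\theta qL}=e$, and $2e^2B/q\le32/\sqrt q\le q^{-1/4}$. Hence
\[
\widetilde\E\,\lambda^J-1\le\sum_{z>D}e^z\,(eB)^z\Bigl(\frac2q\Bigr)^z\le\sum_{z>D}q^{-z/4}\le q^{-D/4}=q^{-6k}.
\]
By~\eqref{eq:noise} and~\eqref{eq:coupled}, $W(\psi)\le\theta^{-k}q^{-6k}=q^{-9k/2}\le q^{-4k}$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:transfer}]
Expectations and norms without a distribution as subscript refer to the uniform distribution. By linear programming duality, the maximum of $\E_\nu F$ over $k$-independent $\nu$ equals the minimum of $\E f$ over all linear combinations $f$ of characters of degree at most $k$ that satisfy $f\ge F$ pointwise. Let $f$ attain this minimum. It is nonnegative, and it is a polynomial of degree at most $k\log q$ in the bits of the selectors. Fact~\ref{fact:hyper} gives
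\[
\|f\|_2\le e^{k\log q}\,\|f\|_1\le q^{2k}\,\E f .
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\E_\psi F\le\E(\psi f)\le\E f+\sqrt{W(\psi)}\,\|f\|_2\le2\,\E f .
\]
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFM}
A.~Z. Broder, M.~Charikar, A.~M. Frieze, and M.~Mitzenmacher, \emph{Min-wise independent permutations}, J. Comput. System Sci. \textbf{60} (2000), 630--659.

\bibitem{CHLW}
X.~Chen, S.~Huang, X.~Li, and H.~Wang, \emph{Bounded independence for $k$-min-wise hashing: Tight bounds and limitations of structured hashing}, arXiv:2607.27157, 2026.

\bibitem{DG}
L.~Devroye and A.~Goudjil, \emph{A study of random Weyl trees}, Random Structures Algorithms \textbf{12} (1998), 271--295.

\bibitem{Indyk}
P.~Indyk, \emph{A small approximately min-wise independent family of hash functions}, J. Algorithms \textbf{38} (2001), 84--90.

\bibitem{KR}
H.~J. Karloff and P.~Raghavan, \emph{Randomized algorithms and pseudorandom numbers}, J. ACM \textbf{40} (1993), 454--476.

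\bibitem{KS}
M.~B.~T. Knudsen and M.~St\"ockel, \emph{Quicksort, largest bucket, and min-wise hashing with limited independence}, Proc. ESA 2015; arXiv:1502.05729.

\bibitem{KWB}
D.~Kunisky, A.~S. Wein, and A.~S. Bandeira, \emph{Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio}, arXiv:1907.11636, 2019.

\bibitem{MR}
R.~Motwani and P.~Raghavan, \emph{Randomized Algorithms}, Cambridge University Press, 1995.

\bibitem{OD}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{OZ}
R.~O'Donnell and Y.~Zhao, \emph{On closeness to $k$-wise uniformity}, arXiv:1806.03569, 2018.

\bibitem{PT}
M.~P\u{a}tra\c{s}cu and M.~Thorup, \emph{On the $k$-independence required by linear probing and minwise independence}, ACM Trans. Algorithms \textbf{12} (2016); arXiv:1302.5127.

\bibitem{SA}
R.~Seidel and C.~R. Aragon, \emph{Randomized search trees}, Algorithmica \textbf{16} (1996), 464--497.

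\end{thebibliography}

\end{document}
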